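# Conformal infinitesimal bendings of hypersurfaces: a short proof by rotation fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer, Jimenez and Vlachos classified the hypersurfaces of $\mathbb R^{n+1}$, $n\ge5$, that admit nontrivial conformal infinitesimal variations. We give a short, self-contained proof. A bending is encoded by a rotation field $\Omega$ with values in the Möbius Lie algebra. After one normalization, $d\Omega=g\wedge(dg\circ D)$, where $g$ is the surface of curvature spheres and $D$ is a tensor on it. Classification, existence and uniqueness all follow from the closedness of this one-form.

## 1. The theorem

### Definitions

Throughout, $f\colon M^n\to\mathbb R^{n+1}$ is a smooth immersion of a connected manifold, and $n\ge5$. Open sets are nonempty, and "nowhere flat", "nowhere trivial", etc. mean "on no open subset".

A *bending* (conformal infinitesimal bending) of $f$ is a map $\mathcal T\colon M\to\mathbb R^{n+1}$ such that
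$$\langle d\mathcal T(X),df(X)\rangle=\rho\,|X|^2$$
for some function $\rho$. It is *trivial* if it is locally the restriction of a conformal Killing field. Bendings are exactly the variational fields of conformal infinitesimal variations (take $f+t\mathcal T$). Such a variation is by definition trivial when its bending is.

The hypersurface is *conformally ruled* if it is foliated by open pieces of round $(n-1)$-spheres, affine subspaces included. It is *conformally surface-like* if it is Möbius equivalent to a cylinder or a rotation hypersurface over a surface in $\mathbb R^3$, or to a cylinder over the cone over a surface in $\mathbb S^3$.

Let $\mathbb L=\mathbb R\times\mathbb R^{n+1}\times\mathbb R$ carry the Lorentzian form $|(s,y,t)|^2=|y|^2-st$. Let $g\colon L^2\to\mathbb L$ be a spacelike immersion with $|g|^2=1$. Denote by $\nabla$ its Levi-Civita connection and by $\alpha$ its second fundamental form in de Sitter space.

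A traceless tensor $J$ on $L$ with $J^2=\pm I$ has local *adapted coordinates* $(u,v)$, in which
$$J\partial_u=\epsilon\,\partial_u,\qquad J\partial_v=-\epsilon\,\partial_v .$$
If $J^2=I$, they are real and $\epsilon=1$. If $J^2=-I$, they are $(z,\bar z)$ for a complex coordinate $z$, and $\epsilon=i$. Put
$$\nabla_{\partial_u}\partial_v=\Gamma^1\partial_u+\Gamma^2\partial_v,\qquad \omega=\Gamma^2du+\Gamma^1dv .$$
The real one-form $\omega$ is unchanged by substitutions $\tilde u(u),\tilde v(v)$, so it is defined on all of $L$. The surface is *special hyperbolic* ($J^2=I$) or *special elliptic* ($J^2=-I$) if
$$\alpha(\partial_u,\partial_v)=0\qquad\text{and}\qquad d\omega=0\quad(\text{that is, }\Gamma^1_u=\Gamma^2_v).$$

If the first coordinate of $g$ is positive, write
$$g=r^{-1}(1,\,h,\,|h|^2-r^2).$$
Since $|dh|^2=|d(rg)|^2=dr^2+r^2|dg|^2$, the map $h$ is an immersion and $|\operatorname{grad} r|<1$ in its metric. The pair $(h,r)$ is *special* if $g$ is special hyperbolic or special elliptic. We say that $f$ is *given by the pair* if, through a local diffeomorphism from $M$ to the bundle of unit normals $\sigma$ of $h$, it is the *conformal Gauss parametrization*
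$$f=h-rN,\qquad N=dh(\operatorname{grad} r)+\sqrt{1-|\operatorname{grad} r|^2}\;\sigma. \tag{1}$$

### Statement

**Theorem 1** ([DJV, Theorem 1]).

**(a)** *Suppose that $f$ has a nowhere trivial bending, and is nowhere conformally flat and nowhere conformally ruled. Then on each component of an open dense subset of $M$, after an inversion if necessary, $f$ is given by a special pair.*

**(b)** *If $f$ is given by a special pair and $M$ or $L$ is simply connected, then $f$ has a nowhere trivial bending.*

**(c)** *If $f$ is given by a special pair and is nowhere conformally surface-like, then any two nontrivial bendings agree up to a constant factor and a trivial bending.*

This wording makes explicit the conventions under which [DJV] proves the theorem. The constant factor is in its introduction. The inversion, simple connectivity and the exclusion of surface-like hypersurfaces from the converse are in its proof section. That proof also reads "nontrivial" in (a) as "nowhere trivial", as does the restatement of its key lemma in [JT]. Section 7 shows that the theorem is false without any one of the last three conventions. In (a) we do not need the assumption of [DJV] that $f$ is nowhere conformally surface-like.

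The companion theorem on ruled hypersurfaces takes only a few more lines.

**Theorem 2** ([DJV, Theorem 2]). *Let $f$ be conformally ruled, nowhere conformally flat and nowhere conformally surface-like. On each component of an open dense subset, the bendings modulo trivial ones correspond bijectively to the smooth functions on an interval. Each is the variational field of a variation by conformal immersions.*

### Earlier work and what is new

Cartan [C] classified the conformally deformable hypersurfaces for $n\ge5$. The isometric infinitesimal problem was treated by Sbrana [S] and by Dajczer and Vlachos [DV]. The only proof of Theorem 1 that I know is the original one, on which the later paper [JT] builds. It uses:

- the fundamental equations, existence theorem and triviality criterion for bendings from [DJ1, DJ2];
- a structure theorem for flat bilinear forms;
- the splitting tensor, with criteria from [DT] for projectability and for being surface-like;
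- a system of five conditions on a tensor $D$, from which linearized Gauss, Codazzi and Ricci equations are verified component by component.

The new contribution is a proof that takes none of this as input. Flat bilinear forms are replaced by a comparison of matrix entries (Lemma 4). The five conditions are replaced by the closedness of one form (Proposition 6). The existence theorem is replaced by the Poincaré lemma, which also gives an explicit formula (12) for the bending.

Several ideas are borrowed. Rotation fields of surfaces in $\mathbb R^3$ go back to Darboux (see [A]), and (12) is an analogue of Lelieuvre's classical formula. Closed bivector-valued one-forms describe second-order deformations in [P] and Koenigs nets in [B]. The lift of a bending to the light cone, equation (4), the conclusion of Lemma 4(i) and the tensor $D$ all have counterparts in [DJ2, DJV]. They are derived afresh here.

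Beyond elementary calculus on manifolds, we use only isothermal coordinates, Witt's extension theorem, and the following textbook facts (see [DT]).

- Let $\Psi(y)=(1,y,|y|^2)$. The group $O(\mathbb L)$ acts on the null lines $\mathbb R\Psi(y)$ as the Möbius group, and $\mathfrak{so}(\mathbb L)$ acts as the conformal Killing fields. The $(n-1)$-spheres are the sets $\{y:\Psi(y)\perp P\}$ with $P$ a spacelike plane.
- A principal curvature of constant multiplicity at least two is smooth, and is constant along its eigenspaces.
- A hypersurface of dimension $n\ge4$ is conformally flat if and only if it has a principal curvature of multiplicity at least $n-1$ at every point. Outside Section 7 we use only the easy direction, "if".

## 2. Rotation fields

Let $N$ be a unit normal of $f$, with shape operator $A$. A local choice suffices for Theorems 1(a) and 2, and otherwise (1) provides a global one. Put
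$$F=\Psi\circ f,\qquad \nu=d\Psi(N)=(0,N,2\langle f,N\rangle),\qquad w=(0,0,-2).$$
The map $F$ is isometric, and we identify $X\in TM$ with $dF(X)\in\mathbb L$. Then
$$\mathbb L=\mathbb RF\oplus TM\oplus\mathbb R\nu\oplus\mathbb Rw,\qquad F^\perp=\mathbb RF\oplus TM\oplus\mathbb R\nu,\qquad d\nu(X)=-AX .$$
Identify $\Lambda^2\mathbb L$ with $\mathfrak{so}(\mathbb L)$ by $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$. A bivector annihilates a subspace $E$ exactly when it lies in $\Lambda^2(E^\perp)$.

Every map $Z\colon M\to\mathbb L$ orthogonal to $F$ is uniquely of the form $Z=d\Psi(\mathcal T)-\rho F$, and then
$$\langle dZ(X),X\rangle=\langle d\mathcal T(X),df(X)\rangle-\rho|X|^2 .$$
So we may regard bendings as the maps $Z$ satisfying
$$\langle Z,F\rangle=0,\qquad \langle dZ(X),X\rangle=0. \tag{2}$$
The trivial ones are locally $KF$, with $K\in\Lambda^2\mathbb L$ constant.

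Call $\Omega\colon M\to\Lambda^2\mathbb L$ a *rotation field* if $(d\Omega)F=0$.

**Lemma 3.** *The bendings are exactly the maps $Z=\Omega F$ with $\Omega$ a rotation field, and $Z$ determines $\Omega$ up to a function multiple of $\nu\wedge F$. For every rotation field there are endomorphisms $B,H$ of $TM$ and a one-form $\theta$ such that*
$$d\Omega(X)=\nu\wedge BX+F\wedge HX+\theta(X)\,\nu\wedge F, \tag{3}$$
$$AX\wedge BY-AY\wedge BX=X\wedge HY-Y\wedge HX. \tag{4}$$
*Subtracting $b\,\nu\wedge F$ from $\Omega$, for a function $b$, replaces $(B,H)$ by $(B-bI,\,H-bA)$.*

*Proof.* If $\Omega$ is a rotation field, then $Z=\Omega F$ has $dZ=\Omega\,dF$, so (2) holds.

Conversely, (2) and the derivative of $\langle Z,F\rangle=0$ say that the map $F\mapsto Z$, $X\mapsto dZ(X)$ is skew on $\mathbb RF\oplus TM$. It has a unique skew extension $\Omega$ with $\langle\Omega\nu,w\rangle=0$, since this is the only matrix entry left undetermined. Then $(d\Omega)F=dZ-\Omega\,dF=0$. The difference of two rotation fields of $Z$ annihilates $\mathbb RF\oplus TM$, so it is a multiple of $\nu\wedge F$.

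Taking the exterior derivative of $dZ=\Omega\,dF$ gives $d\Omega(X)Y=d\Omega(Y)X$. Thus the trilinear form $\langle d\Omega(X)Y,Y'\rangle$ on $TM$ is symmetric in its first two arguments and skew in its last two. Such a form vanishes. Hence $d\Omega(X)\in\Lambda^2(F^\perp)$ has no $\Lambda^2TM$-component, which is (3).

Equation (4) is the $\Lambda^2TM$-component of $d(d\Omega)=0$. The last assertion follows from $d(\nu\wedge F)(X)=\nu\wedge X+F\wedge AX$. ∎

## 3. Linear algebra

**Lemma 4.** *Let $A,B,H$ be endomorphisms of Euclidean $\mathbb R^n$, $n\ge5$, that satisfy (4), with $A$ symmetric.*

**(i)** *If $A$ has an eigenvalue $\lambda$ of multiplicity exactly $n-2$, then*
$$H-bA=\lambda(B-bI),$$
*where $b$ is the mean of $\langle Be,e\rangle$ over an orthonormal basis of the eigenspace.*

**(ii)** *If all eigenvalues of $A$ have multiplicity at most $n-3$, then $B=bI$ and $H=bA$, where $b=\frac1n\operatorname{tr}B$.*

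*Proof.* Take an orthonormal basis with $Ae_i=\lambda_ie_i$. Write $B_{kj},H_{kj}$ for the matrix entries and $B_i,H_i$ for the diagonal ones. Equation (4) reads
$$e_i\wedge(\lambda_iB-H)e_j=e_j\wedge(\lambda_jB-H)e_i .$$
For distinct indices $i,j,k,l$ it gives
$$H_{kj}=\lambda_iB_{kj}, \tag{5}$$
$$H_i+H_j=\lambda_iB_j+\lambda_jB_i, \tag{6}$$
$$(\lambda_i-\lambda_j)(B_k-B_l)+(\lambda_k-\lambda_l)(B_i-B_j)=0. \tag{7}$$
Here (5) and (6) compare the coefficients of $e_i\wedge e_k$ and $e_i\wedge e_j$. To get (7), add (6) for the pairs $ik,jl$ and subtract it for $il,jk$.

(i) Let $\lambda_3=\dots=\lambda_n=\lambda$; there are at least three such indices. Equation (7) with $i=1$ and $j,k,l\ge3$ gives $B_3=\dots=B_n=b$. Then (6) gives first $H_3=\dots=H_n=\lambda b$, and next $H_j-b\lambda_j=\lambda(B_j-b)$ for every $j$. For $j\ne k$, choose $i\ge3$ different from both. Then (5) gives $H_{kj}=\lambda B_{kj}$.

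(ii) For $j\neq k$, the remaining $n-2$ eigenvalues are not all equal. So $B$ and $H$ are diagonal by (5).

Order the eigenvalues increasingly. If $j-i\ge n-3$, then $\lambda_i\ne\lambda_j$, so the pair $(i,j)$ has a *slope* $(B_i-B_j)/(\lambda_i-\lambda_j)$. By (7), disjoint pairs have opposite slopes. In the cyclic list
$$(1,n-2),\quad(2,n-1),\quad(3,n),\quad(1,n-1),\quad(2,n),$$
each pair is disjoint from the next, because $n\ge5$. Since five is odd, all five slopes vanish. In particular $B_1=B_{n-1}=B_2$.

Now (7) with $(i,j)=(1,n-1)$ shows that all $B_k$ with $k\ne1,n-1$ are equal. Hence $B=bI$, and (6) gives $H=bA$. ∎

**Corollary 5** (cf. [DJ2]). *On an open set where all principal curvatures have multiplicity at most $n-3$, every bending is trivial.*

*Proof.* By Lemmas 3 and 4(ii), we may take $d\Omega=\theta\;\nu\wedge F$. The $\nu\wedge TM$-component of $d(d\Omega)=0$ reads $\theta(Y)X=\theta(X)Y$. So $\theta=0$, and $\Omega$ is locally constant. ∎

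## 4. Descent to the surface of curvature spheres

The unit fields orthogonal to $F$ and $TM$ are, up to the sign of $N$, the fields
$$S=\nu+\lambda F=\big(\lambda,\ \lambda f+N,\ \lambda|f|^2+2\langle f,N\rangle\big), \tag{8}$$
with $\lambda$ a function. They satisfy
$$dS(X)=d\lambda(X)F-(A-\lambda I)X. \tag{9}$$

Suppose that $\lambda$ is a principal curvature of multiplicity $n-2$, and let $\Delta=\ker(A-\lambda I)$. Then $dS$ has kernel $\Delta$ and spacelike image. By the rank theorem, locally $S=g\circ\pi$, where $\pi$ is a submersion with connected fibres onto a surface $L$, and $g$ is a spacelike immersion.

Conversely, such a factorization forces $A-\lambda I$ to have rank two, since $|dS(X)|=|(A-\lambda I)X|$. In particular, a Möbius transformation of $f$ changes $g$ by an element of $O(\mathbb L)$.

For $\lambda>0$, the equation $S=g\circ\pi$ says precisely that $f$ is given by the pair $(h,r)$ of $g$. Indeed, by (8) it says that $r=1/\lambda$ and $f=h-rN$. A unit field $N$ is normal to $h-rN$ exactly when $\langle dh,N\rangle=dr$, that is, when $N$ has the form (1). The map $x\mapsto\sigma(x)$ between $n$-manifolds is a local diffeomorphism because the immersion $f$ factors through it.

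For the rest of this section and in Section 5, $\lambda$ has multiplicity $n-2$ everywhere. For a field $D$ of endomorphisms of $TL$, define the $\Lambda^2\mathbb L$-valued one-form
$$\eta_D=g\wedge(dg\circ D).$$
Call a rotation field *normalized* if $d\Omega=S\wedge\xi$ for a one-form $\xi$ with values in $S^\perp$.

**Proposition 6.** *Every bending has a unique normalized rotation field $\Omega$, and the bending is trivial if and only if $d\Omega=0$. Locally, the normalized rotation fields are exactly the primitives of the forms $\pi^*\eta_D$ with $d\eta_D=0$.*

*Proof.* By Lemmas 3 and 4(i), we can arrange $H=\lambda B$. Then (3) becomes
$$d\Omega(X)=S\wedge\big(BX+\theta(X)F\big),$$
so $\Omega$ is normalized.

For any normalized field, the $\Lambda^2(S^\perp)$-component of $d(S\wedge\xi)=0$ is
$$dS(X)\wedge\xi(Y)=dS(Y)\wedge\xi(X).$$
If $X\in\Delta$, then $\xi(X)$ is parallel to every vector of the plane $\operatorname{im}dS$, so $\xi(X)=0$. If $X\notin\Delta$, wedging with $dS(X)$ shows that $\xi(X)\in\operatorname{im}dS$. Thus $\Omega$ is constant on the fibres of $\pi$, and as a function on $L$ it satisfies $d\Omega=\eta_D$ for some $D$.

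Conversely, $\pi^*\eta_D$ annihilates $F$, because $F$ is orthogonal to $S$ and $dS$. So its primitives are normalized rotation fields.

Two normalized fields of the same bending differ by $c\,\nu\wedge F=c\,S\wedge F$. The derivative of this difference along $X\in\Delta$ is $S\wedge(dc(X)F+cX)$. It must vanish, so $c=0$. Since constant fields are normalized, uniqueness gives the triviality criterion. ∎

## 5. When is $\eta_D$ closed?

**Lemma 7.**

**(i)** *If $\eta_D$ is closed, then $\operatorname{tr}D=0$ and $\alpha(X,DY)=\alpha(DX,Y)$.*

**(ii)** *Let $J$ be traceless with $J^2=\pm I$, and let $\mu$ be a function. Then $\eta_{\mu J}$ is closed if and only if, in adapted coordinates,*
$$\mu\,\alpha(\partial_u,\partial_v)=0\qquad\text{and}\qquad d\mu+2\mu\,\omega=0. \tag{10}$$

**(iii)** *If $\eta_D$ is closed, $D^2=0$ and $D$ has no zeros, then $f$ is locally conformally ruled.*

*Proof.* (i) In any coordinates, with subscripts on $g$ denoting derivatives,
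$$d\eta_D(\partial_1,\partial_2)=(\operatorname{tr}D)\,g_1\wedge g_2+g\wedge\big[\partial_1(dg(D\partial_2))-\partial_2(dg(D\partial_1))\big].$$
The two terms must vanish separately. The normal part of the bracket is $\alpha(\partial_1,D\partial_2)-\alpha(\partial_2,D\partial_1)$.

(ii) Here $\eta_{\mu J}=\epsilon\mu\,g\wedge(g_u\,du-g_v\,dv)$, so
$$d\eta_{\mu J}(\partial_u,\partial_v)=-\epsilon\,g\wedge(2\mu\,g_{uv}+\mu_v\,g_u+\mu_u\,g_v).$$
Now substitute $g_{uv}\equiv\Gamma^1g_u+\Gamma^2g_v+\alpha(\partial_u,\partial_v)\pmod g$.

(iii) Choose real coordinates with $\ker D=\mathbb R\partial_v$. Then $\eta_D=\mu\,g\wedge g_v\,du$ with $\mu\ne0$. Closedness says that $\mu\,g\wedge g_v$ is independent of $v$. So the spacelike plane $P=\operatorname{span}(g,g_v)$ depends only on $u$. Since $F\perp P$, the immersion $f$ maps each level set of $u\circ\pi$ into an $(n-1)$-sphere. ∎

**Lemma 8.** *If $\eta_D$ and $\eta_{D'}$ are closed and $D,D'$ are linearly independent at some point, then $f$ is conformally surface-like on some open set.*

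*Proof.* Work near that point. For $D=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$, Lemma 7(i) gives
$$b\,\alpha_{11}-2a\,\alpha_{12}-c\,\alpha_{22}=0 .$$
The tensor $D'$ gives an independent relation, so the vectors $\alpha_{ij}$ span at most a line. On the other hand, differentiating $\langle g_j\circ\pi,F\rangle=0$ and using (9) gives
$$\langle\alpha(d\pi X,d\pi Y),F\rangle=\langle(A-\lambda I)X,Y\rangle, \tag{11}$$
which has rank two. Hence $\alpha_{ij}=q_{ij}\zeta$, with $\zeta\neq0$ smooth and $\det(q_{ij})\ne0$.

Let $V=\operatorname{span}(g,g_1,g_2,\zeta)$. The first derivatives of $g,g_1,g_2$ lie in $V$, so $g_{ijk}\equiv q_{ij}\,\partial_k\zeta \pmod V$. Symmetry in $j,k$ gives
$$q_{i1}\,\partial_2\zeta\equiv q_{i2}\,\partial_1\zeta\pmod V,\qquad i=1,2.$$
Since $\det(q_{ij})\neq0$, both derivatives of $\zeta$ lie in $V$. Thus $V$ is a constant four-dimensional subspace, and it contains $S$.

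The space $V$ is degenerate, spacelike or Lorentzian. By Witt's theorem, a Möbius transformation puts it in the corresponding form below. In each case we read off the consequence from (8).

- $V=0\times\mathbb R^3\times\mathbb R$. Then $N\in\mathbb R^3$, so the translations orthogonal to $\mathbb R^3$ are tangent to $f$.
- $V=0\times\mathbb R^4\times0$. Then $N\in\mathbb R^4$ and $\langle f,N\rangle=0$, so the dilations and the translations orthogonal to $\mathbb R^4$ are tangent to $f$.
- $V=\mathbb R\times\mathbb R^2\times\mathbb R$. Then $\lambda f+N\in\mathbb R^2$. For every skew $C$ vanishing on $\mathbb R^2$, we get $\langle Cf,N\rangle=\langle Cf,\lambda f+N\rangle=0$. So the rotations about $\mathbb R^2$ are tangent to $f$.

Near a generic point, $f$ is therefore a union of open pieces of $(n-2)$-dimensional orbits of the indicated group. It is, respectively, a cylinder over a surface, a cylinder over a cone, or a rotation hypersurface. ∎

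## 6. Proofs of the theorems

For Theorems 1(a) and 2 it suffices to show that every open set contains a connected open subset on which the conclusion holds. A maximal disjoint family of such subsets then has dense union. So we may shrink the domain freely.

**Proof of Theorem 1(a).** The set where some principal curvature has multiplicity at least $n-1$ is closed. It has empty interior, since $f$ is nowhere conformally flat. The set where all multiplicities are at most $n-3$ is open, so it is empty by Corollary 5. We may therefore assume that there is a principal curvature $\lambda$ of multiplicity exactly $n-2$.

Proposition 6 gives a closed form $\eta_D$. After shrinking, $D$ has no zeros, because the bending is nowhere trivial. By Lemma 7(i), $D^2=-(\det D)I$. By Lemma 7(iii), $\det D$ vanishes on no open set. Shrinking again, we can write $D=\mu J$ with $\mu=|\det D|^{1/2}>0$ and $J^2=\pm I$. Now (10) gives
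$$\alpha(\partial_u,\partial_v)=0,\qquad \omega=-\tfrac12\,d\log\mu .$$
So $g$ is special.

It remains to make $\lambda$ positive. If $\lambda\equiv0$, place the origin off a tangent hyperplane and invert in the unit sphere. This exchanges the first and last coordinates in (8), so $\lambda$ becomes nonzero near that point. After shrinking and choosing the sign of $N$, we have $\lambda>0$. These operations change $g$ by an element of $O(\mathbb L)$, so it stays special. By Section 4, $f$ is given by its pair. ∎

**Proof of Theorem 1(b).** By Section 4, $\lambda=1/r$ has multiplicity $n-2$ and $S=g\circ\pi$ on $M$. Work on whichever of $M$ and $L$ is simply connected, pulling forms back by $\pi$ in the first case.

Since $\omega$ is closed, $\mu=\exp(-2\int\omega)$ is a positive solution of (10); locally it is a function on $L$. By Lemma 7(ii), $\mu\,\eta_J$ is closed, so it has a primitive $\Omega$. As $d\Omega$ has no zeros, Proposition 6 shows that $\Omega F$ is a nowhere trivial bending. ∎

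Explicitly, with $k=\sqrt\mu\,g$, this bending is
$$Z=\Big(\epsilon\int k\wedge(k_u\,du-k_v\,dv)\Big)F. \tag{12}$$

**Proof of Theorem 1(c).** Let $\Omega$ be the normalized rotation field of a bending $Z$. Locally $d\Omega=\pi^*\eta_D$, and there is also a closed form $\eta_{\mu J}$ with $\mu>0$. By Lemma 8, $D$ is a multiple of $J$ at every point. Hence $d\Omega=m\,\pi^*\eta_J$ for a smooth function $m$ on $M$, and Lemma 7(ii) gives
$$dm+2m\,\pi^*\omega=0 .$$
Since $M$ is connected, $m$ vanishes identically if it vanishes at one point $x_0$. So the kernel of the linear functional $Z\mapsto m(x_0)$ consists exactly of the trivial bendings. ∎

**Proof of Theorem 2.** Shrink the domain so that all multiplicities are at most $n-2$ and the rulings are the connected level sets of a submersion $u$ onto an interval $\mathcal I$. Each ruling determines a spacelike plane $P(u)$, the orthogonal complement of the span of $F$ along it. This plane depends smoothly on $u$. Let $\Pi(u)$ be its unit bivector, and let $E=\ker du$.

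Both $P$ and $\operatorname{span}(\nu,F)$ lie in the three-dimensional space $(\mathbb RF\oplus E)^\perp$, and $F\notin P$. So $P$ contains exactly one vector $S=\nu+\lambda F$. Since $P$ is constant along $E$, the space $dS(E)$ lies in the line $P\cap S^\perp$. By (9), $\lambda$ is a principal curvature of multiplicity $n-2$, with $\Delta\subset E$ and $P=\mathbb RS+dS(E)$.

Thus the closed form $\Pi\,du$ is locally $\pi^*\eta_D$ for some $D$ without zeros. By Proposition 6 and Lemma 8, the normalized rotation fields are the primitives of its closed multiples. These multiples are the forms $\phi(u)\,\Pi\,du$ with $\phi\in C^\infty(\mathcal I)$, which gives the bijection.

Given such a field $\Omega(u)$, fix $u_0\in\mathcal I$ and define $G(t,u)\in O(\mathbb L)$ by
$$\partial_uG=\sin(t\phi)\,G\,\Pi,\qquad G(t,u_0)=\exp(t\,\Omega(u_0)).$$
Then $G(0,\cdot)=I$ and $\partial_tG(0,\cdot)=\Omega$. Since $\Pi F=0$, we have $d(GF)=G\,dF$. So $GF$ is an isometric immersion into the light cone for each $t$.

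We may assume from the start that $F$ and $\Pi$ are bounded and that $\mathcal I$ is short. Since $|\sin(t\phi)|\le1$, we then have $\langle GF,w\rangle>0$ for small $t$, whatever $\phi$ is. The equation $\Psi\circ f_t=GF/\langle GF,w\rangle$ defines conformal immersions $f_t$ whose variational field is the bending $\Omega F$. ∎

## 7. The conventions are necessary

This section is not used in the proofs. Let $h(u,v)=(\cos u,\sin u,\cos v,\sin v,0,\dots,0)$.

**Simple connectivity in (b).** The tube of constant radius $r<1$ about the torus $h$ has $g=r^{-1}(1,h,2-r^2)$. Since $g_{uv}=0$, this surface is special hyperbolic with $\omega=0$. The vectors $\alpha(\partial_u,\partial_u)$ and $\alpha(\partial_v,\partial_v)$ are independent. So Lemma 7 forces $d\Omega=m\,\pi^*\eta_J$ with $m$ constant. But $\oint g\wedge g_u\,du\ne0$, so $m=0$. Every global bending is trivial.

**"Nowhere surface-like" in (c).** A cylinder over the cone over the Clifford torus has $g=(0,h,0)/\sqrt2$. Here $g_{uv}=0$ and $g_{uu}+g_{vv}=-g$, so $g$ is both special hyperbolic and special elliptic. After an inversion, a small piece is given by a special pair. By Proposition 6, it has two bendings that are independent modulo trivial ones.

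**"Nowhere trivial" in (a).** Identify $k\in w^\perp$ with the affine function $y\mapsto\langle k,\Psi(y)\rangle$. Let $\beta(s)=e^{-1/s}$ for $s>0$, and $\beta(s)=0$ otherwise. Put
$$k(u,v)=-y_{n+1}+\int_0^u\beta(s)(y_1+sy_2+s^2y_3-s)\,ds+\int_0^v\beta(s)(y_1-s)\,ds .$$
On a small ball about $0\in\mathbb R^n$, let $v=x_1$, and let $u$ be the small solution of $u=x_1+ux_2+u^2x_3$. Both have the sign of $x_1$. Define a graph $f(x)=(x,\varphi(x))$ by $\langle k(u,v),F\rangle=0$.

Then $F\perp k,k_u,k_v$ and $k_{uv}=0$. So (12), with $\epsilon=1$, defines a bending, which we may take to vanish on $x_1\le0$.

On $x_1>0$ we have $du\wedge dv\neq0$, and $k,k_u,k_v,k_{uu},k_{vv}$ are independent. There the principal curvature $0$ has multiplicity $n-2$, we have $g=k/|k|$, and the bending is nontrivial. No open piece of $g$ lies in a four-dimensional subspace, and no regular arc of $g$ lies in a two-dimensional one. So this half is nowhere conformally flat, surface-like or ruled; compare the three models in Lemma 8 and the proof of Theorem 2.

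Now add $\beta(-x_1)\sum_{j\ge2}j\,x_j^2$ to $\varphi$. The bending remains a bending. The principal curvatures become distinct on the negative $x_1$-axis, and hence, by analyticity, on a dense subset of $x_1<0$. The resulting hypersurface is nowhere conformally flat, surface-like or ruled, and has a bending that is not trivial. Yet no open subset of $x_1<0$ is given by a pair.

## References

[A] V. Alexandrov, *New manifestations of the Darboux's rotation and translation fields of a surface*, arXiv:0910.5164.

[B] F. E. Burstall, J. Cho, U. Hertrich-Jeromin, M. Pember and W. Rossman, *Discrete Ω-nets and Guichard nets via discrete Koenigs nets*, arXiv:2008.01447.

[C] É. Cartan, *La déformation des hypersurfaces dans l'espace conforme réel à $n\ge5$ dimensions*, Bull. Soc. Math. France 45 (1917), 57–121.

[DJ1] M. Dajczer and M. I. Jimenez, *Infinitesimal variations of submanifolds*, Bull. Braz. Math. Soc. 52 (2021), 573–589.

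[DJ2] M. Dajczer and M. I. Jimenez, *Conformal infinitesimal variations of submanifolds*, Differential Geom. Appl. 75 (2021), 101721.

[DJV] M. Dajczer, M. I. Jimenez and Th. Vlachos, *Conformal infinitesimal variations of Euclidean hypersurfaces*, arXiv:2005.05016. Theorem numbers refer to the version of May 2020.

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Universitext, Springer, 2019.

[DV] M. Dajczer and Th. Vlachos, *The infinitesimally bendable Euclidean hypersurfaces*, Ann. Mat. Pura Appl. 196 (2017), 1961–1979.

[JT] M. I. Jimenez and R. Tojeiro, *Infinitesimally Moebius bendable hypersurfaces*, Proc. Edinb. Math. Soc. 67 (2024); arXiv:2307.16341.

[P] M. Pember, *G-deformations of maps into projective space*, arXiv:1712.06945.

[S] U. Sbrana, *Sulla deformazione infinitesima delle ipersuperficie*, Ann. Mat. Pura Appl. 15 (1908), 329–348.
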